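\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
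\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\wtwo}{\xrightharpoonup{2}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Homogenization of perfect plasticity with unbounded yield sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We homogenize the quasistatic evolution of an elastic--perfectly plastic composite whose yield sets are arbitrary closed convex sets containing a fixed ball. This allows purely elastic fibres, pressure-sensitive soils and crystals with fewer than five independent slip systems. These are excluded from the existing theory, which requires a bound on the deviatoric stress.

In dimensions two and three, for stationary ergodic and merely measurable coefficients, the evolutions converge almost surely to a two-scale evolution. The limit stress is not changed by a kinematic hardening that vanishes at any rate. The proof rests on a weighted $L^1$ Korn inequality, by which square integrable stresses can be glued without leaving the yield sets. In every dimension $n\geq4$ the result is false, already for periodic media.
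\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effective behavior of an elastic--perfectly plastic body $D\subset\R^n$ whose stress at the point $x$ is confined to a closed convex set $K(x/\eps)$. Francfort and Giacomini \cite{FG14} homogenized the quasistatic evolution of such a body. They considered periodic mixtures of finitely many phases with piecewise regular interfaces, and assumed that every yield set is a cylinder,
\begin{equation}\label{cylinder}
K=K_{\rm dev}+\R I,\qquad K_{\rm dev}\text{ a compact set of trace-free matrices}.
\end{equation}
The same hypothesis is made for plates in \cite{BDV,BVZ}. It suits the criteria of von Mises and Tresca, but it excludes three standard classes of heterogeneous materials: plastic matrices with elastic reinforcements, geomaterials of Drucker--Prager or Mohr--Coulomb type, and polycrystals whose grains have fewer than five independent slip systems (see \cite{KL}). To our knowledge, homogenization of the perfectly plastic evolution was open for these classes, even in the periodic case.

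We drop \eqref{cylinder}, as well as periodicity and all regularity of the phases, and ask only that the yield sets contain a fixed ball around the origin. The answer then depends on the dimension. For $n\leq3$ the evolutions converge to the natural two-scale evolution (Theorem \ref{main}), which obeys a local flow rule (Corollary \ref{local}). For $n\geq4$ the two-scale model can give the wrong limit (Theorem \ref{counter}).

The difficulty is one of integrability. Under \eqref{cylinder}, an equilibrated stress belongs to $L^q$ for every finite $q$. In general it is only known to be in $L^2$, while a three-dimensional displacement of bounded deformation is only in $L^{3/2}$. Their product appears whenever a cut-off function is used, and it need not be integrable. This obstructs the usual stress--strain duality even in a homogeneous body; see \cite{BM}.

Let us review the related literature. Quasistatic perfect plasticity was formulated as a variational inequality in \cite{Joh,Suq} and as an energetic evolution in \cite{DDM}. Heterogeneous bodies are treated in \cite{FG12,Sol}, and the limit of vanishing hardening in \cite{BMR,FG12}. With fixed hardening the problem is coercive in $H^1$, and both periodic and stochastic homogenization are known; see, e.g., \cite{MT,HS}. Static problems without hardening were homogenized in \cite{Bou,DQ,JS} and, by a duality method for random media, in \cite{Sab}. The recent paper \cite{FG26} links the two-scale model of \cite{FG14} to $\Gamma$-convergence for scalar Hencky plasticity with two ordered periodic phases. Its authors note that they could not leave the periodic setting in \cite{FG14}, and they name localization as an obstacle in the vectorial case.

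Our starting point is the work of Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{BVZ}. They let the hardening vanish together with the period. Following \cite{FG14}, they identify the limit through its admissible two-scale stresses and the principle of maximum plastic work, so that no kinematic recovery sequence is needed. Their dissipation at an interface is an inf-convolution, computed from one-sided traces. We keep the joint limit and the identification through stresses. Since our phases have no traces, we take the principle of maximum plastic work as the definition of the dissipation. The whole difficulty then lies in its lower semicontinuity, for which oscillating stresses must be glued together inside the yield sets.

Two ingredients make the gluing possible. The first is the inequality $\int|g||v|\leq C\int|\E v|$ for weights $g$ in a Morrey class (Theorem \ref{korn}). It is an $L^1$ analogue of the Fefferman--Phong inequality \cite{Fef}. For the full gradient it follows from \cite{MZ}, and related trace inequalities for vectorial operators are proved in \cite{GRV}. We have not found it in the literature for the symmetric gradient $\E v$. Our proof uses an idea of Chambolle, Conti and Francfort \cite{CCF}. The second ingredient is a choice of cut-off functions that vary only across planes on which the stress is controlled. Good hypersurfaces were selected in a similar way, for other problems, in \cite{BC,BS,RS}. The two ingredients fit together exactly at $n=3$.

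As in the homogenization part of \cite{BVZ}, the evolution is driven by a displacement prescribed on the whole boundary, without applied loads. We start it from the undeformed state.

Section \ref{sec:prel} fixes the assumptions and recalls two-scale convergence. Section \ref{sec:loc} contains the weighted inequality and the cut-off functions. In Section \ref{sec:hom} we define the evolutions, prove lower semicontinuity of the dissipation and pass to the limit. Section \ref{sec:counter} gives the counterexample.

\section{Notation and preliminary results}\label{sec:prel}

Throughout, $n\geq2$, $n'=n/(n-1)$, and $D\subset\R^n$ is a bounded Lipschitz domain. The space $\M$ of symmetric $n\times n$ matrices carries the Frobenius product. We write $a\odot b$ for the symmetric part of $a\otimes b$, and $\E v$ for that of $\nabla v$. A \emph{rigid motion} is an affine map $a$ with $\E a=0$. The norm of $L^q$ is $\|\cdot\|_q$. The parameter $\eps$ runs through a sequence tending to zero, and constants $C,c>0$ may change between occurrences.

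\subsection{Divergences of bounded stresses}

We use three facts on functions of bounded deformation \cite[Chapter II]{Tem}.
\begin{itemize}
\item If $z\in BD(\R^n)$ has compact support, then $\|z\|_{n'}\leq C|\E z|(\R^n)$.
\item A bounded family in $BD(\R^n)$ with supports in $\overline D$ is precompact in $L^1$.
\item If $Q$ is a cube and $z\in BD(Q)$, then $\|z-a\|_{L^1(Q)}\leq C_Q|\E z|(Q)$ for some rigid motion $a$.
\end{itemize}
For an $\R^n$-valued distribution $g$ on $D$ put
\[
\|g\|_*:=\sup\{g(v):\ v\in C_c^\infty(D;\R^n),\ \|\E v\|_1\leq1\}.
\]

\begin{lemma}\label{star}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item $\|g\|_*\leq\gamma$ if and only if $g=\div\rho$ for some $\rho\in L^\infty(D;\M)$ with $\|\rho\|_\infty\leq\gamma$.
\item $\|g\|_*\leq C\|g\|_n$.
\item If $g_j\to0$ weakly* in $L^\infty(D;\R^n)$, then $\|g_j\|_*\to0$.
\end{enumerate}
\end{lemma}

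\begin{proof}
For the nontrivial implication in (i), extend $\E v\mapsto-g(v)$ to $L^1(D;\M)$ by the Hahn--Banach theorem. Items (ii) and (iii) follow from the first two facts above.
\end{proof}

\subsection{Stationary media}\label{sec:media}

Let $\Omega$ be a probability space with $L^2(\Omega)$ separable, and let $\av{\cdot}$ denote the expectation. We assume that $\R^n$ acts on $\Omega$ by a jointly measurable, measure preserving and ergodic group of maps, written $\omega\mapsto\omega+y$. Periodic media correspond to $\Omega=\R^n/\mathbb Z^n$.

The \emph{compliance tensor} $\A(\omega)$ is a symmetric operator on $\M$, measurable in $\omega$, with
\[
c|\xi|^2\leq\A(\omega)\xi:\xi\leq C|\xi|^2 .
\]
The \emph{yield set} $K(\omega)\subset\M$ is closed and convex, and the nearest point projection $P_{K(\omega)}\xi$ is measurable in $\omega$ for every $\xi$. Our only further assumption is that, for some $\kappa>0$,
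\begin{equation}\label{ball}
\{\xi\in\M:\ |\xi|\leq\kappa\}\subset K(\omega)\qquad\text{for every }\omega.
\end{equation}
Thus we allow $K=\M$ (an elastic phase), cones $\{|\xi_{\rm dev}|+\alpha\operatorname{tr}\xi\leq k\}$, and sets $\{|\xi:(s_i\odot m_i)|\leq k_i\text{ for all }i\}$ given by any finite family of slip systems.

A field $S\in L^2(\Omega;\M)$ is \emph{solenoidal} if $y\mapsto S(\omega+y)$ is divergence free in $\R^n$ for a.e.\ $\omega$. For a bounded measurable $G:\Omega\to\R^n$ and $\zeta\in C_c^\infty(\R^n)$ let
\begin{equation}\label{potential}
\psi(\omega):=\int\zeta(y)G(\omega+y)\,dy,\qquad
\Psi(\omega):=-\int\nabla\zeta(y)\odot G(\omega+y)\,dy .
\end{equation}
Then $y\mapsto\psi(\omega+y)$ is smooth and bounded, with symmetric gradient $\Psi(\omega+y)$. Moreover,
\[
\av{S:\Psi}=-\Big\langle G\cdot\int S(\cdot-y)\nabla\zeta(y)\,dy\Big\rangle .
\]
Letting $G$ and $\zeta$ run through countable dense sets, we obtain a countable family $\cP$ of fields $\Psi$ whose orthogonal complement is the space of solenoidal fields. Hence
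\[
\KK:=\{S\in L^2(\Omega;\M):\ S\text{ is solenoidal},\ S(\omega)\in K(\omega)\text{ for a.e. }\omega\}
\]
is closed and convex. It contains the constant matrices of norm at most $\kappa$.

\subsection{Two-scale convergence}

We follow \cite{ZP}. For a sample $\omega_0$ and a map $F$ on $\Omega$, set $F_\eps(x):=F(\omega_0+x/\eps)$. This defines in particular $\A_\eps$ and $K_\eps$. The ergodic theorem \cite[Theorem 7.2]{JKO} states that, for $G\in L^1(\Omega)$ and a.e.\ $\omega_0$,
\begin{equation}\label{ergodic}
G_\eps\weak\av G\quad\text{weakly in $L^1$ on bounded sets}.
\end{equation}
The sequence $G_\eps$ is then equi-integrable on $D$.

Fix a countable dense set $\KK_0\subset\KK$. Fix also a countable dense set $\cF\subset L^2(\Omega;\M)$ of everywhere defined fields, which contains $\KK_0$, $\cP$ and a basis of $\M$, and is stable under $F\mapsto\A F$ and $F\mapsto P_KF$. We call $\omega_0$ \emph{typical} if
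\begin{itemize}
\item \eqref{ergodic} holds for all $G=F:F'$ with $F,F'\in\cF$;
\item for $S\in\KK_0$, the field $S(\omega_0+y)$ is divergence free and belongs to $K(\omega_0+y)$ for a.e.\ $y$.
\end{itemize}
Almost every sample is typical, and in the periodic case every sample is. From now on a typical $\omega_0$ is fixed.

Let $\cH:=L^2(D\times\Omega;\M)$, which contains $L^2(D;\M)$. In both spaces we write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm. The elastic energies are
\[
\cQ_\eps(\sigma):=\tfrac12(\A_\eps\sigma,\sigma),\qquad \cQ^\ho(\Sigma):=\tfrac12(\A\Sigma,\Sigma).
\]
Let $\cS$ be the set of finite sums $F=\sum_l\varphi_lF_l$ with $\varphi_l\in C(\overline D)$ and $F_l\in\cF$, and put $F_\eps:=\sum_l\varphi_l(F_l)_\eps$. The set $\cS$ is dense in $\cH$, and $(F_\eps,F'_\eps)\to(F,F')$ for $F,F'\in\cS$. We write $\sigma_\eps\wtwo\Sigma$ if $\sigma_\eps$ is bounded in $L^2(D;\M)$ and $(\sigma_\eps,F_\eps)\to(\Sigma,F)$ for every $F\in\cS$. A sequence that converges strongly in $L^2(D;\M)$ converges in this sense to the same limit.

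\begin{lemma}\label{twoscale}
Every bounded sequence in $L^2(D;\M)$ has a subsequence with $\sigma_\eps\wtwo\Sigma$ for some $\Sigma\in\cH$. This convergence implies that $\sigma_\eps\weak\av\Sigma$ in $L^2$, that $\A_\eps\sigma_\eps\wtwo\A\Sigma$, and that
\[
\cQ^\ho(\Sigma)\leq\liminf_\eps\cQ_\eps(\sigma_\eps).
\]
If also $\cQ_\eps(\sigma_\eps)\to\cQ^\ho(\Sigma)$, then $\cQ_\eps(\sigma_\eps-F_\eps)\to\cQ^\ho(\Sigma-F)$ for every $F\in\cS$.
\end{lemma}

In the last case we say that the two-scale convergence is \emph{strong}.

\begin{proof}
We have $\limsup_\eps|(\sigma_\eps,F_\eps)|\leq C\|F\|$, so compactness follows from a diagonal argument and the Riesz theorem. The next two assertions hold by the choice of $\cF$. The remaining ones follow from
\[
\cQ_\eps(\sigma_\eps)-\cQ_\eps(\sigma_\eps-F_\eps)\to\cQ^\ho(\Sigma)-\cQ^\ho(\Sigma-F)
\]
and the density of $\cS$.
\end{proof}

\section{Localization of square integrable stresses}\label{sec:loc}

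Multiplying an equilibrated stress $\sigma$ by a cut-off function $\varphi$ creates the force $\sigma\nabla\varphi$. Assumption \eqref{ball} leaves room only for uniformly small corrections of the stress. By Lemma \ref{star}, we must therefore estimate this force in the norm $\|\cdot\|_*$. In Section \ref{sec:korn} we bound $\|\cdot\|_*$ by a Morrey norm. In Section \ref{sec:cut} we modify $\varphi$ so that the Morrey norm is controlled. The main results of the section are Theorem \ref{korn} and Proposition \ref{cutoff}.

\subsection{A weighted Korn inequality}\label{sec:korn}

The first lemma shows that the strain on a thin set can be ignored when a displacement is compared with a rigid motion. It is a variant of the Korn--Poincar\'e inequality of \cite{CCF}, and the simplex argument comes from there.

\begin{lemma}\label{thin}
There exist $\eta_0,C>0$, depending only on $n$, with the following property. Let $B$ be a ball of radius $r$ and let $v\in C^1(\R^n;\R^n)$. Let $U$ be a measurable set such that $U\cap B$ is covered by open balls of radii $r_i$, with $\sum_ir_i^{n-1}\leq\eta_0r^{n-1}$. Then some rigid motion $a$ satisfies
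\[
\big|\{x\in B:\ |v(x)-a(x)|>Cm\}\big|\leq2^{-n-2}|B|,\qquad\text{where } m:=r^{1-n}\int_{B\setminus U}|\E v|\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit ball and that $U$ is the union of the covering balls. For $x,y\in B$ let $b(x,y):=1$ if the segment $[x,y]$ meets $U$, and $b(x,y):=0$ otherwise. Let
\[
d(x,y):=\int_0^1\big(|\E v|\one_{B\setminus U}\big)((1-s)x+sy)\,ds .
\]
Integration along the segment gives
\begin{equation}\label{segment}
|(v(x)-v(y))\cdot(x-y)|\leq4d(x,y)\qquad\text{if }b(x,y)=0 .
\end{equation}
Integrating first in $y$ when $s\geq\frac12$, and first in $x$ when $s<\frac12$, we find $\iint_{B\times B}d\leq Cm$. For fixed $h\neq0$, the points $x\in B$ for which $[x,x+h]$ meets the $i$-th ball lie in a cylinder of radius $r_i$. They have measure at most $Cr_i^{n-1}$, and so $\iint_{B\times B}b\leq C\eta_0$.

Fix $n+1$ small balls in $B$ such that points $y_0,\dots,y_n$, taken one from each ball, always span a uniformly non-degenerate simplex. By Chebyshev's inequality these points can be chosen so that
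\[
\sum_{i<j}b(y_i,y_j)+\sum_i\int_Bb(x,y_i)\,dx\leq C\eta_0,\qquad
\sum_{i<j}d(y_i,y_j)+\sum_i\int_Bd(x,y_i)\,dx\leq Cm .
\]
For small $\eta_0$ this forces $b(y_i,y_j)=0$ for $i<j$. Let $\ell$ be the affine map with $\ell(y_i)=v(y_i)$. By \eqref{segment}, the quadratic form of $\E\ell$ is bounded by $Cm$ on all edges of the simplex. Polarization gives $|\E\ell|\leq Cm$. Thus $a(x):=\ell(x)-(\E\ell)x$ is a rigid motion with $|v(y_i)-a(y_i)|\leq Cm$.

Outside a set of measure $C\eta_0$ we have $b(x,y_i)=0$ for all $i$. For such $x$, \eqref{segment} yields
\[
|(v-a)(x)\cdot(x-y_i)|\leq4d(x,y_i)+Cm .
\]
Taking differences, and using that the vectors $y_i-y_0$ form a basis, we obtain $|(v-a)(x)|\leq C(m+\sum_id(x,y_i))$. Chebyshev's inequality now gives the claim if $\eta_0$ is small.
\end{proof}

For $1<q\leq n$ we introduce the Morrey norm
\[
[g]_q:=\sup_{x\in\R^n,\ r>0}\Big(r^{q-n}\int_{B_r(x)}|g|^q\,dy\Big)^{1/q}.
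\]
Functions given on a subset of $\R^n$ are extended by zero.

\begin{theorem}\label{korn}
Let $1<q\leq n$. Every $v\in BD(\R^n)$ with compact support satisfies
\[
\int_{\R^n}|g||v|\,dx\leq C(n,q)\,[g]_q\,|\E v|(\R^n).
\]
In particular, $\|g\|_*\leq C[g]_q$.
\end{theorem}

\begin{proof}
By mollification and Fatou's lemma we may assume that $v\in C_c^\infty$. We also assume $[g]_q=1$. For $k\in\mathbb Z$ and a constant $\Lambda$ to be chosen, define
\[
G_k(y):=2^{k(n-1)}\int_{B_{2^{-k}}(y)}|g|\,dx,\qquad U_k:=\Big\{y:\ \sum_{j\geq k}G_j(y)>\Lambda\Big\}.
\]
Looking at the smallest index in a finite partial sum, we see that
\begin{equation}\label{stop}
\sum_{k:\ y\notin U_k}G_k(y)\leq\Lambda\qquad\text{for every }y .
\end{equation}

\noindent{\bf Step 1: \em The sets $U_k$ are thin.}
Let $R=2^{-k}$, $\beta=1-1/q>0$ and $y\in U_k\cap B_R(x)$. There is $j\geq k$ such that $G_j(y)>(1-2^{-\beta})\Lambda(r/R)^\beta$, where $r=2^{-j}$. By H\"older's inequality,
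\[
\int_{B_r(y)}|g|^q\geq c\,r^{n-q}G_j(y)^q\geq c\,\Lambda^qR^{1-q}r^{n-1}.
\]
Vitali's lemma selects disjoint balls of this kind, with radii $r_i$, whose fivefold enlargements cover $U_k\cap B_R(x)$. The selected balls lie in $B_{2R}(x)$, so
\[
c\,\Lambda^qR^{1-q}\sum_ir_i^{n-1}\leq(2R)^{n-q}.
\]
We fix $\Lambda=\Lambda(n,q)$ so large that this implies $\sum_i(5r_i)^{n-1}\leq\eta_0R^{n-1}$.

\medskip
\noindent{\bf Step 2: \em A pointwise bound.}
Fix $x$, and put $B^k:=B_{2^{-k}}(x)$ and
\[
m_k(x):=2^{k(n-1)}\int_{B^k\setminus U_k}|\E v|\,dy .
\]
Note that $m_k(x)\to0$ as $k\to\pm\infty$. By Step 1 and Lemma \ref{thin} there are rigid motions $a_k$ such that $|v-a_k|\leq Cm_k(x)$ on $B^k\setminus N_k$, where $|N_k|\leq2^{-n-2}|B^k|$. The set $N_k\cup N_{k+1}$ fills less than half of $B^{k+1}$. Its complement in $B^{k+1}$ therefore contains a pair of points $x\pm h_k$. Since the maps $a_k$ are affine,
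\[
|a_k(x)-a_{k+1}(x)|\leq C\big(m_k(x)+m_{k+1}(x)\big),\qquad
\Big|a_k(x)-\frac{v(x+h_k)+v(x-h_k)}2\Big|\leq Cm_k(x).
\]
The second bound shows that $a_k(x)\to v(x)$ as $k\to+\infty$. For very negative $k$ the pair can be chosen outside $\supp v$, so $a_k(x)\to0$ as $k\to-\infty$. Summing the first bound, we obtain $|v(x)|\leq C\sum_km_k(x)$.

\medskip
\noindent{\bf Step 3: \em Conclusion.}
By Fubini's theorem and \eqref{stop},
\[
\int|g||v|\,dx\leq C\sum_k\int_{\R^n\setminus U_k}G_k|\E v|\,dy\leq C\Lambda\int|\E v|\,dy.\qedhere
\]
\end{proof}

\subsection{Adapted cut-off functions}\label{sec:cut}

For a measurable set $Z\subset\R$ define $\Phi_Z:\R^n\to\R^n$ by
\[
\Phi_Z(x)_k:=\int_0^{x_k}\one_{\R\setminus Z}(t)\,dt,\qquad k=1,\dots,n .
\]
This map is $1$-Lipschitz and $|\Phi_Z(x)-x|\leq\sqrt n\,|Z|$. For $\varphi\in C_c^\infty(\R^n)$ we set $\varphi^Z:=\varphi\circ\Phi_Z$. Then
\begin{equation}\label{chain}
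\|\varphi^Z-\varphi\|_\infty\leq\sqrt n\,|Z|\,\|\nabla\varphi\|_\infty,\qquad
\partial_k(\varphi^Z)=(\partial_k\varphi)^Z\,\one_{\{x_k\notin Z\}}\quad\text{a.e.}
\end{equation}
By a \emph{partition of unity} we mean a finite family of non-negative functions $\varphi_i\in C_c^\infty(\R^n)$ whose sum is one near $\overline D$. If $|Z|$ is small, the functions $\varphi_i^Z$ still sum to one on $\overline D$, and $\varphi_i^Z$ is supported in a small neighborhood of $\supp\varphi_i$.

The restriction on the dimension enters the paper only through the next lemma.

\begin{lemma}\label{planes}
Let $n\in\{2,3\}$ and $0<\gamma\leq1$, and let $\|h\|_{L^2(\R^n)}\leq\gamma^2$. Then there is $Z\subset\R$ with $|Z|\leq3\gamma^2$ such that
\[
[h\one_{\{x_k\notin Z\}}]_2\leq2\gamma,\qquad k=1,\dots,n .
\]
Consequently, $[\tau\nabla\varphi^{Z'}]_2\leq C\gamma\|\nabla\varphi\|_\infty$ for every $Z'\supset Z$ and every matrix field with $|\tau|\leq|h|$.
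\end{lemma}

\begin{proof}
If $n=2$, then $[h]_2=\|h\|_2$ and we take $Z=\emptyset$. If $n=3$, let $Z$ be the set of those $t$ for which the integral of $|h|^2$ over one of the three planes $\{x_k=t\}$ exceeds $\gamma^2$. Chebyshev's inequality gives $|Z|\leq3\gamma^2$. By Fubini's theorem, the integral of $|h|^2\one_{\{x_k\notin Z\}}$ over a ball of radius $r$ is at most $2r\gamma^2$. The last assertion follows from \eqref{chain}.
\end{proof}

This handles stresses that are small in $L^2$. For stresses that tend to zero only weakly we apply the lemma twice.

\begin{proposition}\label{cutoff}
Let $n\in\{2,3\}$. For $l=1,\dots,L$, let $h^l_j\weak0$ in $L^2(D;\M)$ as $j\to\infty$, with $|h_j^l|^2$ equi-integrable. For every $\gamma\in(0,1]$ there are a subsequence and sets $Z_j\subset\R$, with $|Z_j|\leq6\gamma^2$, such that
\[
\limsup_j\|h^l_j\nabla\varphi^{Z_j}\|_*\leq C\gamma\|\nabla\varphi\|_\infty\qquad\text{for all $l$ and all }\varphi\in C_c^\infty(\R^n).
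\]
\end{proposition}

\begin{proof}
Write $h_j=(h_j^1,\dots,h_j^L)$ and let $0<\gamma_1\leq\gamma$. Choose $M$ such that $\|h_j\one_{\{|h_j|>M\}}\|_2\leq\gamma_1^2$ for all $j$. Let $Z_j'$ be the set given by Lemma \ref{planes} for this function and the parameter $\gamma_1$, and put
\[
a_{j,k}:=h_j\one_{\{|h_j|\leq M\}}\one_{\{x_k\notin Z'_j\}} .
\]
The set $D\cap\{x_k\in Z_j'\}$ has measure at most $C\gamma_1^2$. By equi-integrability we can thus fix $\gamma_1$ so small that $\|h_j-a_{j,k}\|_2\leq\gamma^2/n$ for all $j$ and $k$. Along a subsequence, $a_{j,k}\to a_k$ weakly* in $L^\infty$. Since $h_j\weak0$, we have $\|a_k\|_2\leq\gamma^2/n$.

Let $Z''$ be the set given by Lemma \ref{planes} for $\sum_k|a_k|$ and the parameter $\gamma$, and let $Z_j:=Z_j'\cup Z''$. Along a further subsequence, $\Phi_{Z_j}$ converges uniformly on $\overline D$. We decompose
\[
h_j\one_{\{x_k\notin Z_j\}}
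=h_j\one_{\{|h_j|>M\}}\one_{\{x_k\notin Z_j\}}
+a_k\one_{\{x_k\notin Z''\}}
+(a_{j,k}-a_k)\one_{\{x_k\notin Z''\}},
\]
and insert this into
\[
h_j^l\nabla\varphi^{Z_j}=\sum_k(\partial_k\varphi)^{Z_j}\,\one_{\{x_k\notin Z_j\}}\,h^l_je_k .
\]
The first two terms of the decomposition have Morrey norm at most $2\gamma$. By Theorem \ref{korn} they contribute at most $C\gamma\|\nabla\varphi\|_\infty$. The third term tends to zero weakly* in $L^\infty$, because $Z''$ does not depend on $j$. As $(\partial_k\varphi)^{Z_j}$ converges uniformly, its contribution tends to zero by Lemma \ref{star}(iii).
\end{proof}

\section{Homogenization with vanishing hardening in dimensions two and three}\label{sec:hom}

We define the evolutions in Section \ref{sec:evol} and estimate them in Section \ref{sec:apriori}. Section \ref{sec:limit} identifies the two-scale limits of admissible stresses. These three parts are valid in every dimension. In Section \ref{sec:lsc} the cut-off functions constructed above give lower semicontinuity of the dissipation. The convergence result, Theorem \ref{main}, follows in Section \ref{sec:conv}.

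\subsection{Dissipation functionals and quasistatic evolutions}\label{sec:evol}

For $\Xi\in\cH$ we abbreviate $\div\Xi:=\div_x\av\Xi$. The plastically admissible stresses are
\begin{align*}
\cT_\eps&:=\{\tau\in L^2(D;\M):\ \tau(x)\in K_\eps(x)\text{ a.e.},\ \div\tau\in L^n(D;\R^n)\},\\
\cT^\ho&:=\{\Xi\in\cH:\ \Xi(x,\cdot)\in\KK\text{ for a.e. }x,\ \div\Xi\in L^n(D;\R^n)\}.
\end{align*}
We denote by $\cK_\eps$ and $\cK^\ho$ their subsets of fields with zero divergence. For $z\in L^{n'}(D;\R^n)$, $b\in L^2(D;\M)$ and $Y\in\cH$ we define
\begin{align*}
\cR_\eps(z,b)&:=\sup_{\tau\in\cT_\eps}\Big\{-\int_Dz\cdot\div\tau\,dx-(b,\tau)\Big\},\\
\cR^\ho(z,Y)&:=\sup_{\Xi\in\cT^\ho}\Big\{-\int_Dz\cdot\div\Xi\,dx-(Y,\Xi)\Big\}.
\end{align*}
Both functionals are non-negative and sublinear. If $z\in H^1_0$, the first expression in braces equals $(\E z-b,\tau)$. Thus $\cR_\eps(z,b)$ is the maximal work of an admissible stress on the plastic strain $\E z-b$. We always extend $z$ by zero, so that $\E z$ includes the slip at $\partial D$.

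We fix a boundary datum $w\in W^{1,1}(0,T;H^1(D;\R^n))$ with $w(0)=0$. Given a displacement $u(t)$ and a stress $\sigma(t)$, put
\[
z:=u-w,\qquad q:=(z,\ \A_\eps\sigma-\E w),\qquad
\cV_\eps(s,t):=\sup\sum_i\cR_\eps\big(q(t_i)-q(t_{i-1})\big),
\]
where the supremum is over finite partitions of $[s,t]$. For a pair $(u,\Sigma)$ with $\Sigma(t)\in\cH$, the variation $\cV^\ho$ is defined in the same way from $\A$ and $\cR^\ho$.

\begin{definition}\label{def:evol}
An \emph{$\eps$-quasistatic evolution} is a map $(u,\sigma):[0,T]\to L^{n'}(D;\R^n)\times L^2(D;\M)$, vanishing at $t=0$ and with $\sigma$ absolutely continuous, such that for every $t$:
\begin{enumerate}[label=\textup{(qs\arabic*)}]
\item $\sigma(t)\in\cK_\eps$;
\item $\cQ_\eps(\sigma(t))+\cV_\eps(0,t)=\int_0^t(\sigma,\E\dot w)\,ds$.
\end{enumerate}
A \emph{two-scale quasistatic evolution} $(u,\Sigma):[0,T]\to L^{n'}(D;\R^n)\times\cH$ is defined by the same conditions, with $\cK^\ho$, $\cQ^\ho$ and $\cV^\ho$.
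\end{definition}

Condition (qs1) implies global stability. Indeed, for any competitor $(u',\sigma')$, the test stress $\sigma$ gives $\cR_\eps(u'-u,\A_\eps(\sigma'-\sigma))\geq\cQ_\eps(\sigma)-\cQ_\eps(\sigma')$. We shall see in \eqref{rate} that the definition yields the classical weak formulation of \cite{Joh,Suq}.

We also consider the problem with kinematic hardening of modulus $\delta>0$:
\begin{equation}\label{hard}
\begin{gathered}
\E u=\A_\eps\sigma+p,\qquad u-w\in H^1_0(D;\R^n),\qquad\div\sigma=0,\\
\sigma-\delta p\in K_\eps,\qquad \dot p:(\xi-\sigma+\delta p)\leq0\quad\text{for all }\xi\in K_\eps(x).
\end{gathered}
\end{equation}
This is a rate-independent system on a Hilbert space, with coercive quadratic energy and lower semicontinuous sublinear dissipation. It therefore has a unique solution $(u,\sigma,p)\in W^{1,1}(0,T;H^1\times L^2\times L^2)$ that vanishes at $t=0$; see \cite[Theorem 3.5.2]{MR}.

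\subsection{A priori estimates}\label{sec:apriori}

The next lemma holds for both kinds of evolution in Definition \ref{def:evol}, so we omit the labels $\eps$ and $\ho$. The constants in this subsection depend only on $D$, $w$, $\kappa$ and the bounds on $\A$.

\begin{lemma}\label{basic}
\textup{(a)} If $\sigma$ is absolutely continuous, $\sigma(0)=0$ and \textup{(qs1)} holds, then the inequality $\geq$ holds in \textup{(qs2)}, for any $u$.

\textup{(b)} The stress of a quasistatic evolution is uniquely determined by $w$. For $s\leq t$ we have
\begin{equation}\label{apriori}
\|\sigma(t)-\sigma(s)\|+|\E z(t)-\E z(s)|(\R^n)\leq C\int_s^t\|\E\dot w\|\,dr .
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{rate}
(\A\dot\sigma-\E\dot w,\tau-\sigma)+\int_D\dot z\cdot\div\tau\,dx\geq0\qquad\text{for every }\tau\in\cT .
\end{equation}
\end{lemma}

\begin{proof}
(a) Test the $i$-th increment of a partition with $\sigma(t_i)\in\cK$ and let the mesh tend to zero. This gives $\cV(0,t)\geq\int_0^t(\E\dot w-\A\dot\sigma,\sigma)\,ds$, which is the claim.

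(b) Since $\cR$ is sublinear, $\cV$ is additive over adjacent intervals. Hence (qs2) implies
\begin{equation}\label{increment}
\cR(q(t)-q(s))\leq\int_s^t(\E\dot w-\A\dot\sigma,\sigma)\,dr .
\end{equation}
Test the left-hand side with $\tau\in\cK$, divide by $t-s$ and let $s\to t$. At every Lebesgue point $t$ of $\dot\sigma$ and $\E\dot w$ we obtain
\begin{equation}\label{sweep}
(\A\dot\sigma-\E\dot w,\tau-\sigma)\geq0\qquad\text{for every }\tau\in\cK .
\end{equation}
For two solutions this gives $\frac d{dt}\cQ(\sigma_1-\sigma_2)\leq0$, which proves uniqueness. The choice $\tau=\sigma(t\pm h)$, with $h\to0$, gives $(\A\dot\sigma-\E\dot w,\dot\sigma)=0$. Thus $\|\dot\sigma\|\leq C\|\E\dot w\|$.

By \eqref{ball}, $\cT$ contains the restriction to $D$ of every $\tau\in C_c^\infty(\R^n;\M)$ with $|\tau|\leq\kappa$. Testing \eqref{increment} with these fields completes the proof of \eqref{apriori}. In particular, $z$ is absolutely continuous in the reflexive space $L^{n'}$, and so it is differentiable a.e. We can now differentiate \eqref{increment} with any test stress $\tau\in\cT$, which gives \eqref{rate}.
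\end{proof}

\begin{lemma}\label{hardlemma}
The solution of \eqref{hard} satisfies \eqref{apriori} and $\delta\|p(t)\|^2\leq C$, and
\begin{equation}\label{energy}
\cQ_\eps(\sigma(t))+\frac\delta2\|p(t)\|^2+\cV_\eps(0,t)\leq\int_0^t(\sigma,\E\dot w)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t$, the function $s\mapsto(\dot p(t),\sigma(s)-\delta p(s))$ is maximal at $s=t$. Hence $(\dot p,\dot\sigma-\delta\dot p)=0$. Since $\div\dot\sigma=0$, it follows that
\[
(\A_\eps\dot\sigma,\dot\sigma)+\delta\|\dot p\|^2=(\E\dot w,\dot\sigma),
\]
and so $\|\dot\sigma\|+\sqrt\delta\|\dot p\|\leq C\|\E\dot w\|$. Next, the flow rule and $\div\sigma=0$ give
\[
\cR_\eps(q(t)-q(s))=\sup_{\tau\in\cT_\eps}(p(t)-p(s),\tau)
\leq\int_s^t\big[(\E\dot w-\A_\eps\dot\sigma,\sigma)-\delta(\dot p,p)\big]\,dr .
\]
Summation over a partition yields \eqref{energy}. The bound on $\E z$ follows as in Lemma \ref{basic}.
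\end{proof}

\begin{remark}
An $\eps$-quasistatic evolution always exists. To see this, let $\delta\to0$ with $\eps$ fixed. By \eqref{apriori}, along a subsequence $(z(t),\sigma(t))$ converges weakly in $L^{n'}\times L^2$ for every $t$, and the limit is absolutely continuous. It satisfies (qs1) because $\delta p\to0$ in $L^2$. Since $\cQ_\eps$ and $\cR_\eps$ are weakly lower semicontinuous, \eqref{energy} and Lemma \ref{basic}(a) give (qs2).
\end{remark}

\subsection{Two-scale limits of admissible stresses}\label{sec:limit}

\begin{proposition}\label{limitstress}
Let $\sigma_\eps\wtwo\Sigma$ and $\div\sigma_\eps=0$. Suppose that $\sigma_\eps-\chi_\eps\in K_\eps$ a.e., where $\|\chi_\eps\|\to0$. Then $\Sigma\in\cK^\ho$.
\end{proposition}

\begin{proof}
Since $\sigma_\eps\weak\av\Sigma$, we have $\div\Sigma=0$. Let $\varphi\in C_c^\infty(D)$, and let $\psi$ and $\Psi\in\cP$ be as in \eqref{potential}. Testing the equilibrium equation with $\eps\varphi\psi_\eps$ gives
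\[
0=(\sigma_\eps,\varphi\Psi_\eps)+\eps(\sigma_\eps,\nabla\varphi\odot\psi_\eps)\to\int_D\varphi\,\av{\Sigma:\Psi}\,dx .
\]
Hence $\Sigma(x,\cdot)$ is solenoidal for a.e.\ $x$.

For $F\in\cF$, the characterization of the projection onto a convex set gives
\[
\big(\sigma_\eps-\chi_\eps-(P_KF)_\eps\big):(F-P_KF)_\eps\leq0\quad\text{a.e. in }D .
\]
We multiply by $\varphi\geq0$, integrate and pass to the limit. For a.e.\ $x$ and all $F\in\cF$ we find
\[
\av{(\Sigma(x,\cdot)-P_KF):(F-P_KF)}\leq0 .
\]
The map $P_K$ is continuous on $L^2(\Omega;\M)$, so we may let $F\to\Sigma(x,\cdot)$. This gives $\Sigma(x,\cdot)=P_K\Sigma(x,\cdot)$.
\end{proof}

\subsection{Lower semicontinuity of the dissipation}\label{sec:lsc}

We first approximate an admissible two-scale stress by convex combinations of finitely many elements of $\KK_0$.

\begin{lemma}\label{finite}
Let $n\in\{2,3\}$, $\Xi\in\cT^\ho$ and $\gamma>0$. There are a partition of unity $(\psi_l)$ and fields $S_l\in\KK_0$ such that $F:=\sum_l\psi_lS_l$ satisfies
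\[
\|F-\Xi\|+\|\div F-\div\Xi\|_*\leq\gamma .
\]
\end{lemma}

\begin{proof}
Since $D$ is Lipschitz, there are finitely many open sets $U_i$ covering $\overline D$, and balls $V_i$, such that $(U_i\cap\overline D)+sV_i\subset D$ for all small $s>0$. Take probability densities $\zeta_i\in C_c^\infty(V_i)$ and set
\[
\Xi_i^s(x):=\int\Xi(x+sy,\cdot)\,\zeta_i(y)\,dy,\qquad x\in U_i\cap\overline D .
\]
These maps are smooth and take values in the closed convex set $\KK$. As $s\to0$, we have $\Xi^s_i\to\Xi$ in $L^2((U_i\cap D)\times\Omega)$ and $\div\Xi_i^s\to\div\Xi$ in $L^n(U_i\cap D)$.

Let $(\varphi_i)$ be a partition of unity with $\supp\varphi_i\subset U_i$. The function $\sum_i|\av{\Xi_i^s-\Xi}|\one_{U_i\cap D}$ tends to zero in $L^2$. Applying Lemma \ref{planes} to it, with parameters $\gamma_s\to0$, we obtain sets $Z_s$ with $|Z_s|\to0$. For small $s$,
\[
\Xi^s:=\sum_i\varphi_i^{Z_s}\,\Xi_i^s
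\]
is a continuous map from $\overline D$ to $\KK$, and $\Xi^s\to\Xi$ in $\cH$. Since $\sum_i\nabla\varphi_i^{Z_s}=0$ in $D$,
\[
\div\Xi^s-\div\Xi=\sum_i\varphi_i^{Z_s}(\div\Xi_i^s-\div\Xi)+\sum_i\av{\Xi_i^s-\Xi}\nabla\varphi_i^{Z_s}.
\]
Both sums tend to zero in the norm $\|\cdot\|_*$: the first by Lemma \ref{star}(ii), and the second by Lemma \ref{planes} and Theorem \ref{korn}.

Now fix a small $s$. Take a partition of unity $(\psi_l)$ subordinate to small balls with centers $x_l\in\overline D$, and take $S_l\in\KK_0$ close to $\Xi^s(x_l)$. Then $F-\Xi^s$ is as small as we wish in $C(\overline D;L^2(\Omega;\M))$. By Lemma \ref{star}(i), so is $\|\div F-\div\Xi^s\|_*$.
\end{proof}

\begin{theorem}\label{lsc}
Let $n\in\{2,3\}$. If $z_\eps\weak z$ in $L^{n'}(D;\R^n)$ and $b_\eps\wtwo Y$, then
\[
\cR^\ho(z,Y)\leq\liminf_\eps\cR_\eps(z_\eps,b_\eps).
\]
\end{theorem}

\begin{proof}
We may assume that the lower limit is a limit, so we are free to pass to subsequences. Fix $\Xi\in\cT^\ho$ and $\gamma>0$, and let $F=\sum_l\psi_lS_l$ be given by Lemma \ref{finite}.

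By \eqref{ergodic}, the fields $h_\eps^l:=(S_l)_\eps-\av{S_l}$ satisfy the hypotheses of Proposition \ref{cutoff}. We apply it with a small parameter $\gamma'$, and use the resulting sets to define
\[
\widetilde F_\eps:=\sum_l\psi_l^{Z_\eps}(S_l)_\eps .
\]
By convexity, $\widetilde F_\eps\in K_\eps$ a.e.\ in $D$. The fields $(S_l)_\eps$ are divergence free, so
\[
\div\widetilde F_\eps-\div F=\sum_lh_\eps^l\nabla\psi_l^{Z_\eps}+\div\sum_l(\psi_l^{Z_\eps}-\psi_l)\av{S_l}.
\]
We estimate the first sum by Proposition \ref{cutoff}, and the second by \eqref{chain} and Lemma \ref{star}(i). If $\gamma'$ is small enough, depending on $F$ and $\gamma$, then for all small $\eps$ in the subsequence
\[
\|\widetilde F_\eps-F_\eps\|\leq\gamma,\qquad\|\div\widetilde F_\eps-\div\Xi\|_*\leq2\gamma .
\]

Lemma \ref{star}(i) provides $\rho_\eps$ with $\|\rho_\eps\|_\infty\leq2\gamma$ and $\div(\widetilde F_\eps+\rho_\eps)=\div\Xi$. With $\theta:=\kappa/(\kappa+2\gamma)$, put
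\begin{equation}\label{shrink}
\tau_\eps:=\theta(\widetilde F_\eps+\rho_\eps)=\theta\widetilde F_\eps+(1-\theta)\frac{\kappa}{2\gamma}\rho_\eps .
\end{equation}
By \eqref{ball} and convexity, $\tau_\eps\in K_\eps$ a.e. Since $\div\tau_\eps=\theta\div\Xi$, we have $\tau_\eps\in\cT_\eps$. Therefore
\begin{align*}
\lim_\eps\cR_\eps(z_\eps,b_\eps)
&\geq\theta\lim_\eps\Big(-\int_Dz_\eps\cdot\div\Xi\,dx-(b_\eps,F_\eps)\Big)-C\gamma\\
&\geq\theta\Big(-\int_Dz\cdot\div\Xi\,dx-(Y,\Xi)\Big)-C\gamma,
\end{align*}
where $C$ depends only on $|D|$ and $\sup_\eps\|b_\eps\|$. We let $\gamma\to0$ and take the supremum over $\Xi$.
\end{proof}

\subsection{Convergence of quasistatic evolutions}\label{sec:conv}

We can now prove the main result. Terms containing $\delta_\eps$ are to be omitted when $\delta_\eps=0$.

\begin{theorem}\label{main}
Let $n\in\{2,3\}$, let $\A$ and $K$ be as in Section \ref{sec:media}, and let $\omega_0$ be typical. Let $w\in W^{1,1}(0,T;H^1(D;\R^n))$ with $w(0)=0$, and let $0\leq\delta_\eps\to0$. If $\delta_\eps=0$, let $(u_\eps,\sigma_\eps)$ be any $\eps$-quasistatic evolution. If $\delta_\eps>0$, let $(u_\eps,\sigma_\eps,p_\eps)$ solve \eqref{hard} with $\delta=\delta_\eps$.

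Then there is a two-scale quasistatic evolution $(u,\Sigma)$ such that, for every $t\in[0,T]$,
\begin{gather}
\sigma_\eps(t)\to\Sigma(t)\quad\text{two-scale strongly},\qquad\sigma_\eps(t)\weak\av{\Sigma(t)}\quad\text{in }L^2(D;\M),\label{conv1}\\
\cV_\eps(0,t)\to\cV^\ho(0,t),\qquad\delta_\eps\|p_\eps(t)\|^2\to0.\label{conv2}
\end{gather}
Along a subsequence independent of $t$, we also have $u_\eps(t)\to u(t)$ in $L^1$ and weakly* in $BD(D)$. The stress $\Sigma$ depends neither on $\omega_0$ nor on the sequences $\eps$ and $\delta_\eps$.
\end{theorem}

\begin{proof}
By Lemmas \ref{basic} and \ref{hardlemma}, both \eqref{apriori} and \eqref{energy} hold for every $\eps$.

\medskip
\noindent{\bf Step 1: \em Compactness.}
Let $z_\eps=u_\eps-w$. By compactness in $BD$ and Lemma \ref{twoscale}, along a subsequence
\[
z_\eps(t)\to z(t)\quad\text{in $L^1$ and weakly in $L^{n'}$},\qquad\sigma_\eps(t)\wtwo\Sigma(t),
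\]
for all rational $t$. The equicontinuity in \eqref{apriori} extends this to every $t$. It also shows that $\Sigma$ is absolutely continuous. We put $u:=z+w$ and note that $(u,\Sigma)$ vanishes at $t=0$.

\medskip
\noindent{\bf Step 2: \em Admissibility of the limit stress.}
We have $\|\delta_\eps p_\eps(t)\|\leq C\sqrt{\delta_\eps}\to0$. Proposition \ref{limitstress} gives $\Sigma(t)\in\cK^\ho$ for every $t$.

\medskip
\noindent{\bf Step 3: \em Energy balance.}
By Lemma \ref{twoscale}, $\A_\eps\sigma_\eps(t)-\E w(t)\wtwo\A\Sigma(t)-\E w(t)$. We apply Theorem \ref{lsc} to each increment of a partition of $[0,t]$ and take the supremum over partitions. Together with Lemma \ref{twoscale}, this gives
\begin{equation}\label{liminfs}
\cV^\ho(0,t)\leq\liminf_\eps\cV_\eps(0,t),\qquad\cQ^\ho(\Sigma(t))\leq\liminf_\eps\cQ_\eps(\sigma_\eps(t)).
\end{equation}
On the other hand, \eqref{energy}, dominated convergence and Lemma \ref{basic}(a) give
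\begin{equation}\label{limsups}
\begin{split}
\limsup_\eps\Big(\cQ_\eps(\sigma_\eps(t))+\frac{\delta_\eps}2\|p_\eps(t)\|^2+\cV_\eps(0,t)\Big)
&\leq\int_0^t(\Sigma,\E\dot w)\,ds\\
&\leq\cQ^\ho(\Sigma(t))+\cV^\ho(0,t).
\end{split}
\end{equation}
By \eqref{liminfs}, both inequalities are equalities. Thus $(u,\Sigma)$ is a two-scale quasistatic evolution.

\medskip
\noindent{\bf Step 4: \em Strong convergence.}
By \eqref{liminfs} and \eqref{limsups}, the three terms on the left of \eqref{limsups} converge to $\cQ^\ho(\Sigma(t))$, $0$ and $\cV^\ho(0,t)$, respectively. This proves \eqref{conv1} and \eqref{conv2} along the subsequence. By Lemma \ref{basic}(b), the stress $\Sigma$ is unique, and then (qs2) determines $\cV^\ho$. Hence \eqref{conv1} and \eqref{conv2} hold for the whole sequence, and the last assertion follows.
\end{proof}

The same cut-off functions localize the effective flow rule. We write $\mathcal Ev$ for the density of the absolutely continuous part of $\E v$.

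\begin{corollary}\label{local}
Let $n\in\{2,3\}$ and let $(u,\Sigma)$ be a two-scale quasistatic evolution. For a.e.\ $t$ we have $\dot u(t)\in BD(D)$ and, for a.e.\ $x\in D$,
\[
\Sigma(t,x)\in\KK,\qquad
\big\langle\big(\mathcal E\dot u(t,x)-\A\dot\Sigma(t,x)\big):\big(S-\Sigma(t,x)\big)\big\rangle\leq0\quad\text{for every }S\in\KK .
\]
\end{corollary}

\begin{proof}
By \eqref{apriori}, $\dot z(t)\in BD(\R^n)$ for a.e.\ $t$. Fix such a time at which \eqref{rate} holds, and put $Y:=\A\dot\Sigma-\E\dot w$ and $\sigma:=\av\Sigma$.

\medskip
\noindent{\bf Step 1: \em More test stresses.}
Let $\Xi\in\cH$ take values in $\KK$. Suppose that $g:=\div\Xi$ is a limit of bounded functions $g_i$ in the norm $[\cdot]_2$. We claim that
\begin{equation}\label{extended}
(Y,\Xi-\Sigma)+\int_D\dot z\cdot g\,dx\geq0 .
\end{equation}
By Theorem \ref{korn} and Lemma \ref{star}(i), there are $\rho_i\to0$ in $L^\infty(D;\M)$ with $\div(\Xi+\rho_i)=g_i$. As in \eqref{shrink}, $\theta_i(\Xi+\rho_i)\in\cT^\ho$ for suitable $\theta_i\to1$. We insert these fields in \eqref{rate}. Theorem \ref{korn} gives $\int\dot z\cdot g_i\to\int\dot z\cdot g$, and the claim follows.

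\medskip
\noindent{\bf Step 2: \em Blow-up.}
It is enough to treat a fixed $S\in\KK_0$. Let $Q:=(-1,1)^n$. Almost every $x\in D$ is a Lebesgue point of $\av{Y:(S-\Sigma)}$ and has the following two properties as $r\to0$, where $\xi:=\mathcal E\dot z(x)$:
\[
\sigma_r:=\sigma(x+r\,\cdot)\to\sigma(x)\ \text{ in }L^2(Q),\qquad r^{-n}|\E\dot z-\xi\,dy|(x+rQ)\to0 .
\]
By the second property and the Korn--Poincar\'e inequality,
\[
r^{-1}\dot z(x+ry)=\xi y+a_r(y)+v_r(y),\qquad y\in Q,
\]
where $a_r$ is a rigid motion and $v_r\to0$ in the norm of $BD(Q)$.

Choose $\gamma_r\to0$, $\gamma_r>0$, and then numbers $M_i$ depending on $r$, such that
\[
\|\sigma_r-\sigma(x)\|_{L^2(Q)}\leq\gamma_r^2,\qquad
\|\sigma_r\one_{\{|\sigma_r|>M_i\}}\|_{L^2(Q)}\leq(2^{-i}\gamma_r)^2\quad(i\geq1).
\]
Let $Z_r$ be the union of the sets that Lemma \ref{planes} assigns to all these functions, so that $|Z_r|\leq4\gamma_r^2$. Take $0\leq\varphi\leq1$ in $C_c^\infty(Q)$, not identically zero, and set
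\[
\varphi_r:=\varphi^{Z_r},\qquad g_r:=(\av S-\sigma_r)\nabla\varphi_r=\div\big(\varphi_r(\av S-\sigma_r)\big).
\]
Then $[g_r]_2\leq C$. Truncating $\sigma_r$ at the levels $M_i$ shows that $g_r$ is a limit of bounded functions in the norm $[\cdot]_2$. Step 1 therefore applies to $\Xi=\Sigma+\varphi_r(\frac{\cdot-x}r)(S-\Sigma)$. After a change of variables and an integration by parts in the affine term, \eqref{extended} reads
\[
\int_Q\varphi_r(y)\Big(\av{Y:(S-\Sigma)}(x+ry)-\xi:(\av S-\sigma_r(y))\Big)dy+\int_Qv_r\cdot g_r\,dy\geq0 .
\]
The last integral tends to zero. This follows from Theorem \ref{korn} applied to $\zeta v_r$, where $\zeta\in C_c^\infty(Q)$ equals one near $\supp\varphi$. In the limit we obtain $\av{(Y(x)-\xi):(S-\Sigma(x))}\geq0$, which is the assertion.
\end{proof}

\section{Failure of the two-scale model in dimensions four and higher}\label{sec:counter}

For $n\geq4$, an equilibrated square integrable stress can blow up along a line faster than the inverse of the distance. Bounded stresses cannot transfer load to or from such a line. We use this to produce a constraint that acts over macroscopic distances and is not seen by $\KK$.

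In every dimension, \eqref{sweep} with $\cK=\cK^\ho$ has a unique absolutely continuous solution $\Sigma:[0,T]\to\cK^\ho$ with $\Sigma(0)=0$, when $\E\dot w$ is constant in time. Indeed, it is the gradient flow of a convex lower semicontinuous functional \cite[Chapter III]{Bre}. By Lemma \ref{basic}, this solution is the stress of every two-scale quasistatic evolution.

\begin{theorem}\label{counter}
Let $n\geq4$, $D=(0,1)^n$ and $\Omega=\R^n/\mathbb Z^n$, and let $\A$ be the identity. There are yield sets satisfying \eqref{ball}, a smooth datum $w$ that is linear in time, and $T>0$, such that the $\eps$-quasistatic evolutions satisfy
\[
\limsup_\eps\int_0^T(\sigma_\eps,\E\dot w)\,dt<\int_0^T(\Sigma,\E\dot w)\,dt .
\]
In particular, there is no subsequence along which $\sigma_\eps(t)\weak\av{\Sigma(t)}$ for every $t$.
\end{theorem}

\begin{proof}
Let $m:=n-1\geq3$ and $\alpha:=5/4$, so that $1<\alpha<m/2$. We write $y=(y_1,y')$, $r=|y'|$ and $e_r=(0,y'/r)$.

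\medskip
\noindent{\bf Step 1: \em The medium.}
Let $s(r):=r^{-\alpha}(1-4r)_+$. For $y'\in(-\frac12,\frac12)^m$ define
\[
a(y):=s\,(e_1\otimes e_1+e_r\otimes e_r)+\Big(s+\frac{rs'}{m-1}\Big)(I-e_1\otimes e_1-e_r\otimes e_r),
\]
and extend $a$ periodically. Then $a\in L^2(\Omega;\M)$, since $2\alpha<m$.

A radial tensor field in $\R^m$ with radial eigenvalue $s$ and tangential eigenvalue $\tilde s$ has divergence $(s'+(m-1)(s-\tilde s)/r)e_r$. Hence $\div a=0$ for $0<r<\frac14$. The traction $se_r$ vanishes at $r=\frac14$, and $r^{m-1}s\to0$ as $r\to0$. Thus $a$ is solenoidal. Its transversal block is divergence free and compactly supported in the cross-section of the cell, so it has mean zero. Therefore $\av a=\bar s\,e_1\otimes e_1$ with $\bar s>0$. We define
\[
K(y):=\{\xi\in\M:\ \dist(\xi,\R a(y))\leq1\}.
\]

\medskip
\noindent{\bf Step 2: \em Auxiliary functions.}
For $0<\varrho<\frac18$ let $\psi(r):=c_\varrho(\varrho-r)_+$, where $c_\varrho$ is fixed by
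\[
\int_0^{1/4}s(1-\psi)r^{m-1}\,dr=0 .
\]
Then $c_\varrho\leq C\varrho^{\alpha-m-1}$. Put
\[
\eta(r):=\frac1{r^{m-1}s(r)}\int_0^rs(t)(1-\psi(t))t^{m-1}\,dt\quad\text{for }r<\tfrac14,
\]
and $\eta:=0$ otherwise, so that
\begin{equation}\label{ode}
s\psi+r^{1-m}(r^{m-1}s\eta)'=s .
\end{equation}
The definition gives $|\eta|\leq C\varrho^{\alpha-m}r$ on $(0,\varrho)$, $|\eta|\leq Cr^{\alpha+1-m}$ on $(\varrho,\frac18)$, and $|\eta|\leq C(1-4r)$ on $(\frac18,\frac14)$. The last bound uses the choice of $c_\varrho$. Solving \eqref{ode} for $\eta'$, we deduce that
\[
\psi+|\eta'|+|\eta|/r\leq C\max\{r,\varrho\}^{\alpha-m}.
\]
Thus $\psi$ and $\eta e_r$ are Lipschitz functions of $y'$, supported in $\{r\leq\frac14\}$. Their norms in $L^1(\R^m)$ satisfy
\begin{equation}\label{bounds}
\|\psi\|_1+\|\eta\|_1+\|\nabla(\eta e_r)\|_1\leq C,\qquad\|\nabla\psi\|_1\leq C\varrho^{\alpha-1},
\end{equation}
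with $C$ independent of $\varrho$.

\medskip
\noindent{\bf Step 3: \em A constraint on microscopic stresses.}
Let $\sigma\in\cK_\eps$. Orthogonal projection gives $\sigma=\lambda a_\eps+\tau$, with $\lambda$ scalar and $|\tau|\leq1$. Consider a column of cells $\Pi=(0,1)\times Q'\subset D$, where the cube $Q'$ has side $\eps$ and is centered on a singular line of $a_\eps$. Let $r$ now denote the distance to this line divided by $\eps$. For $\varphi\in C_c^\infty(0,1)$ put
\[
v:=\varphi(x_1)\psi(r)e_1+\eps\varphi'(x_1)\eta(r)e_r .
\]
This field is Lipschitz and compactly supported in $\Pi$. By \eqref{ode},
\[
a_\eps:\E v=\varphi'\Big(s\psi+s\eta'+\big((m-1)s+rs'\big)\frac\eta r\Big)=\varphi's .
\]
Since $\int\sigma:\E v=0$ and $\sigma_{11}=\lambda s+\tau_{11}$, we obtain
\[
\Big|\int_\Pi\varphi'\sigma_{11}\,dx\Big|=\Big|\int_\Pi(\varphi'\tau_{11}-\tau:\E v)\,dx\Big|
\leq C\eps^m\big(\eps^{-1}\varrho^{\alpha-1}\|\varphi\|_1+\|\varphi'\|_1+\eps\|\varphi''\|_1\big),
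\]
where we used \eqref{bounds}. We let $\varrho\to0$, which removes the first term because $\alpha>1$.

Let $g=g(x')\in C_c^\infty((0,1)^m)$ with $|g|\leq1$. On each column contained in $D$, let $g_\eps$ be the value of $g$ on its axis, and let $g_\eps=0$ elsewhere. Then $g_\eps\to g$ uniformly, and summation over the columns gives
\[
\Big|\int_D\varphi'g_\eps\,\sigma_{11}\,dx\Big|\leq C(\|\varphi'\|_1+\eps\|\varphi''\|_1).
\]
Now let $\bar\sigma$ be a weak $L^2$ limit of elements of $\cK_\eps$. Testing $\div\bar\sigma=0$ with $\varphi ge_1$, we find
\[
\Big|\int_D\varphi\,\bar\sigma:(e_1\odot\nabla g)\,dx\Big|=\Big|\int_D\varphi'g\,\bar\sigma_{11}\,dx\Big|\leq C\|\varphi'\|_1 .
\]
We let $\varphi$ increase to $\one_{(0,1)}$, keeping $\|\varphi'\|_1=2$. This gives
\begin{equation}\label{constraint}
(\bar\sigma,e_1\odot\nabla g)\leq C_0,
\end{equation}
where $C_0$ depends only on $n$.

\medskip
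\noindent{\bf Step 4: \em The two-scale stress violates the constraint.}
For $g\neq0$ as above, let $b:=\nabla g/(2\|\nabla g\|_\infty)$ and
\[
\Xi(x,y):=-\frac{x_1\div b(x')}{\bar s}\,a(y)+2e_1\odot b(x').
\]
Since $|2e_1\odot b|\leq1$, we have $\Xi(x,\cdot)\in\KK$. The mean $\av\Xi=-x_1(\div b)\,e_1\otimes e_1+2e_1\odot b$ is divergence free, so $\Xi\in\cK^\ho$. Moreover,
\[
(\Xi,e_1\odot\nabla g)=\frac{\|\nabla g\|_2^2}{2\|\nabla g\|_\infty}.
\]
Take $g=\zeta(x')\sin(Nx_2)$ with a fixed cut-off function $\zeta$. The last quotient grows linearly in $N$, and we fix $N$ so that it is at least $C_0+1$.

Set $w(t,x):=t\,g(x')e_1$, so that $\E\dot w=e_1\odot\nabla g$, and take $T>\frac12\|\Xi\|^2$. By \eqref{sweep}, $\frac d{dt}\frac12\|\Sigma-\Xi\|^2\leq(\Sigma-\Xi,\E\dot w)$. Hence
\[
\int_0^T(\Sigma,\E\dot w)\,dt\geq(C_0+1)T-\tfrac12\|\Xi\|^2>C_0T .
\]
On the other hand, the stresses $\sigma_\eps(t)$ are uniformly bounded in $L^2$ by \eqref{apriori}. From \eqref{constraint} we get $\limsup_\eps(\sigma_\eps(t),\E\dot w)\leq C_0$ for every $t$. Fatou's lemma gives $\limsup_\eps\int_0^T(\sigma_\eps,\E\dot w)\,dt\leq C_0T$, and the theorem follows.
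\end{proof}

\end{document}
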